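\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmx}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\re}{\operatorname{Re}}

\title{Symplectic cones of sphere bundles over the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $2$-sphere bundle over the complex projective plane with discriminant $\Delta \geq 0$, we determine the cohomology classes of the symplectic forms that are deformation equivalent to the usual K\"ahler forms. When $\Delta \geq 5$ the answer does not depend on $\Delta$, although the cone allowed by the Hodge index theorem shrinks to a ray as $\Delta$ grows. The forms are built from holomorphic $2$-forms on K3 double planes, and the matching obstruction is a count of jumping lines and conics.
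\end{abstract}

\maketitle

\section{Introduction}

A basic problem in symplectic topology is to decide which cohomology classes can be reached by deforming a given symplectic form. For closed $4$-manifolds with $b^+=1$, and in particular for sphere bundles over Riemann surfaces, the classes of symplectic forms are known thanks to Seiberg--Witten theory \cite{LL}. No such tool is available in dimension six. In this article we study the problem for $2$-sphere bundles over the complex projective plane $\PP^2$. Here it contains the problem of computing the weak coupling constant of Polterovich \cite{Pol}, which measures how large the fibers can be made relative to the base.

To state the result, write such a bundle as $p: X=\PP(V) \to \PP^2$, the bundle of one-dimensional quotients of a smooth complex vector bundle $V$ of rank two. It is determined by the discriminant
\[
\Delta:=c_1(V)^2-4c_2(V),
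\]
which can be any integer congruent to $0$ or $1$ modulo $4$, and we denote it by $X_\Delta$. The group $H^2(X_\Delta,\RR)$ is spanned by the hyperplane class $H$ of the base and the class $\xi:=c_1(\OO_{\PP(V)}(1))-\frac12 c_1(V)$, with
\begin{equation}\label{eq:ring}
\xi^2=\tfrac{\Delta}{4}H^2, \qquad H^3=0, \qquad \xi H^2=1, \qquad c_1(X_\Delta)=2\xi+3H.
\end{equation}
The bundle $V$ always has holomorphic structures \cite{Sch}, and all the resulting K\"ahler forms on $X_\Delta$ lie in one path component of the space of symplectic forms (Lemma \ref{lem:coupling}). We call the forms in this component \emph{standard}. The set $\mathscr{C}_\Delta \subseteq H^2(X_\Delta,\RR)$ of their classes is the \emph{symplectic cone}.

Our main result computes this cone for all $\Delta \geq 0$.

\begin{thmx}[Theorem \ref{thm:existence}, Theorem \ref{thm:obstruction}]
If $\Delta \geq 5$, then
\[
\mathscr{C}_\Delta=\{a\xi+bH : a>0,\ 2b>3a\},
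\]
which is the open cone spanned by $H$ and $c_1(X_\Delta)$. In the remaining cases $\Delta=0,1,4$ we have $\mathscr{C}_\Delta=\{a\xi+bH : a>0,\ 2b>\sqrt{\Delta}\,a\}$.

Moreover, each class in these cones contains a standard form for which all fibers of $p$ are symplectic.
\end{thmx}

\begin{rmk}
By \eqref{eq:ring}, the pairing $(x,y) \mapsto xy(a\xi+bH)$ on $H^2(X_\Delta,\RR)$ has determinant $a^2\Delta/4-b^2$. The Hodge index theorem therefore forces $4b^2>\Delta a^2$ on a class that is K\"ahler for any complex structure on $X_\Delta$. The theorem shows that no bound growing with $\Delta$ holds for symplectic forms. For instance, the toric threefolds $\PP(\OO \oplus \OO(k))$ with $k \geq 3$ have K\"ahler cone $2b>ka>0$, but symplectic cone $2b>3a>0$.

It also follows that the weak coupling constant is $2/3$ for all $\Delta \geq 5$ (Corollary \ref{cor:coupling}). For these manifolds $c_1$ is a limit of symplectic classes and $c_1^3=54+2\Delta$ is unbounded. The limit is never attained: for arbitrary $\Delta$, a standard monotone form exists only on the seven bundles that underlie Fano threefolds of the form $\PP(V)$ (Corollary \ref{cor:monotone}).
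\end{rmk}

The forms that we construct are coupling forms of unitary connections on $V$. Such a form tames a natural almost complex structure as soon as the base form dominates the $(1,1)$-part of the trace-free curvature, and the $(2,0)$- and $(0,2)$-parts may be arbitrarily large. The task is to make these two parts carry the discriminant.

The plane has no holomorphic $2$-forms, but a K3 surface $S$ covering it twice has one, say $\sigma$. We choose the branch sextic so that $\re \sigma$ is the curvature of a smooth line bundle on $S$ of prescribed square (Proposition \ref{prop:K3}). Away from the sextic, the direct image of this line bundle has no $(1,1)$-curvature at all. We then extend the connection across the sextic. This costs a quarter of the class of the sextic, plus an arbitrarily small error (Theorem \ref{thm:connection}), and it explains the number $3/2=6/4$.

To see that $3/2$ cannot be improved we compute one Gromov--Witten invariant, in a class killed by $c_1(X_\Delta)$. It counts sections over jumping lines if $\Delta$ is odd and over jumping conics if $\Delta$ is even. Since no line passes through three general points and no conic through six, the invariant is a polynomial of small degree in $c_2(V)$. A few holomorphic examples identify it with a binomial coefficient (Theorem \ref{thm:GW}).

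The closest earlier work concerns $X_5$. Tolman \cite{Tol} constructed a Hamiltonian torus manifold with no invariant K\"ahler structure, Goertsches, Konstantis and Zoller \cite{GKZ1} showed that it is diffeomorphic to a sphere bundle over $\PP^2$, and Lindsay and Panov \cite{LiPa} proved that some members of the resulting two-parameter family of symplectic forms on $X_5$ have no compatible K\"ahler structure at all. Torus invariant forms on other sphere bundles are constructed in \cite{GKZ2}. To our knowledge the symplectic cone had not been determined for any $\Delta \geq 8$. We do not determine it for $\Delta<0$, and we say nothing about possible non-standard deformation classes.

Several ingredients come from elsewhere. Adding the real part of a holomorphic $2$-form to a K\"ahler form goes back to Dr\u{a}ghici \cite{Dra}; see also Lee and Parker \cite{LePa}. Cho \cite{Cho} used sphere bundles over K3 surfaces to obtain symplectic forms without the hard Lefschetz property on K\"ahler manifolds. Rank two bundles on $\PP^2$ were obtained as direct images from double covers by Schwarzenberger \cite{Sch}, and connections with holonomy around a surface were studied by Kronheimer and Mrowka \cite{KM}. For lines, our binomial coefficient is Hulek's count \cite{Hul} of the jumping lines of a general stable bundle, continued to negative $c_2$.

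\section{Preliminaries}

Throughout, $J$ is the complex structure of $\PP^2$ (or of a surface mapping holomorphically to it) and $\omega$ is the Fubini--Study form in the class $H$. We put $dd^c=\frac{i}{\pi}\partial\bar\partial$. If $f$ is a homogeneous polynomial of degree $e$ and $|f|$ is its Fubini--Study norm, then $dd^c\log|f|=-e\,\omega$ outside the zeros of $f$. The \emph{curvature} of a unitary connection $\nabla$ always means $R=\frac{i}{2\pi}\nabla^2$, a $2$-form with values in Hermitian endomorphisms.

\subsection{Coupling forms}
We recall the coupling construction (see \cite[Chapter 1]{GLS}). Let $\nabla$ be a unitary connection on a Hermitian bundle $V$ of rank two over $\PP^2$, and let $R^\circ$ be the trace-free part of its curvature $R$. The connection splits the tangent bundle of $X=\PP(V)$ into vertical and horizontal parts. The complex structures of the fibers and of the base then define an almost complex structure $J_\nabla$ on $X$, for which $p$ is holomorphic.

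Identify $\OO_{\PP(V)}(1)$ with a subbundle of $p^*V$ by means of the metric, and give it the induced connection. Subtracting $\frac12 p^*\operatorname{tr}R$ from its curvature, we obtain a closed form $\Omega_\nabla$ in the class $\xi$. It restricts to the round form of area one on each fiber, and the vertical and horizontal spaces are $\Omega_\nabla$-orthogonal. At the point given by a unit vector $x \in V$, its horizontal part is $\langle R^\circ x,x\rangle$. None of these objects changes if $V$ is tensored with a Hermitian line bundle with connection.

\begin{lem}\label{lem:coupling}
Let $\beta$ be a closed $2$-form on $\PP^2$ such that
\begin{equation}\label{eq:dominate}
\|R^\circ(v,Jv)\|<\beta(v,Jv) \quad \text{for all tangent vectors } v \neq 0,
\end{equation}
where $\|\cdot\|$ is the operator norm. Then $\Omega_\nabla+p^*\beta$ tames $J_\nabla$. Moreover, the symplectic forms that tame $J_\nabla$ for some metric and some unitary connection $\nabla$ form a path connected set. It contains the K\"ahler forms of $\PP(V)$ for all holomorphic structures on $V$.
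\end{lem}
\begin{proof}
The first assertion follows from the description of $\Omega_\nabla$. For fixed $\nabla$, the closed forms taming $J_\nabla$ form a convex set. Any two pairs consisting of a metric and a unitary connection are joined by a path $\nabla_s$, and for $c \gg 0$ the form $\Omega_{\nabla_s}+c\,p^*\omega$ tames $J_{\nabla_s}$ for all $s$. Finally, if $\nabla$ is the Chern connection of a holomorphic bundle, then $J_\nabla$ is the complex structure of $\PP(V)$.
\end{proof}

\subsection{Recollections on Gromov--Witten invariants}\label{sec:GW}
Symplectic $6$-manifolds are semipositive. Their genus zero Gromov--Witten invariants are therefore defined by counting simple holomorphic spheres for a generic tame almost complex structure, and they are unchanged under arbitrary deformations of the symplectic form \cite[Chapters 6 and 7]{MS}. Hence a homology class with a non-zero invariant on $X_\Delta$ has positive area for every standard form.

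We mainly need the following case. Let $A \in H_2(X_\Delta,\ZZ)$ be a primitive class with $c_1(X_\Delta)\cdot A=0$. For a residual set of tame almost complex structures, which we call \emph{regular}, all simple spheres are cut out transversally \cite[Chapter 3]{MS}. The unparametrized simple spheres in a class $A'$ then form a manifold of dimension $2c_1\cdot A'$, so every non-constant sphere has $c_1 \geq 0$. The non-constant components of a stable map in the class $A$ thus have $c_1=0$. As $b_2=2$ their classes are multiples of $A$, and positivity of area shows that there is only one such component, which is simple. By Gromov compactness there are finitely many spheres in the class $A$, and the invariant of $A$ is their signed count. The sign of a sphere is determined by its linearized Cauchy--Riemann operator, so it depends only on the almost complex structure near the sphere.

\subsection{Truncated potentials}
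Fix a smooth convex function $m: \RR \to \RR$ with $m(x)=x$ for $x \geq 0$ and $m$ constant for $x \leq -1$. Then $0 \leq m' \leq 1$.

\begin{lem}\label{lem:truncate}
Let $c>0$, and let $\varphi$ be a smooth function on the complement of a curve in $\PP^2$ that tends to $-\infty$ along the curve. If $c\,\omega+dd^c\varphi$ is semipositive (resp., positive), then $c\,\omega+dd^c m(\varphi)$ is a smooth semipositive (resp., positive) form on all of $\PP^2$, in the class $cH$.
\end{lem}
\begin{proof}
The function $m(\varphi)$ is constant near the curve, and off the curve
\[
c\,\omega+dd^c m(\varphi)=(1-m')\,c\,\omega+m'\,(c\,\omega+dd^c\varphi)+m''\,d\varphi\wedge d^c\varphi. \qedhere
\]
\end{proof}

Let $C_1=\{f_1=0\}$ and $C_2=\{f_2=0\}$ be smooth curves of degrees $d_1$ and $d_2$ that meet transversally, with $d_1+d_2=6$. Put $C=C_1 \cup C_2$. Scale the equations so that $u_i:=-\log|f_i| \geq 1$, and define
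\[
\rho:=\log u_1+\log u_2 : \PP^2 \to [0,\infty].
\]
On $\PP^2-C=\{\rho<\infty\}$ we have the Poincar\'e type metric of Carlson and Griffiths \cite{CG}:
\begin{equation}\label{eq:poincare}
\omega_P:=\omega-\tfrac{1}{12}dd^c\rho \ \geq\ \tfrac12\,\omega+\tfrac{1}{12}\sum_{i=1}^2 \frac{du_i \wedge d^cu_i}{u_i^2}.
\end{equation}
The inequality holds because $dd^cu_i=d_i\omega$ and $u_i \geq 1$. It has two consequences for norms taken with respect to $\omega_P$: the form $d\rho$ is bounded, and any local section of $\Omega^1_{\PP^2}(\log C)$ has norm $O(u_1+u_2)$.

\section{Connections with bounded $(1,1)$-curvature}\label{sec:connections}

In this section we construct connections satisfying \eqref{eq:dominate} with $[\beta]$ arbitrarily close to $\frac32 H$. Fix $\Delta \geq 5$ and write
\begin{equation}\label{eq:kj}
\Delta=k^2+4j, \qquad k \in \{1,2\}, \quad j \geq 1.
\end{equation}
Put $(d_1,d_2)=(3+k,3-k)$. Thus $C$ is the union of a quartic and a conic if $\Delta$ is odd, and of a quintic and a line if $\Delta$ is even.

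\subsection{Choice of the double plane}
Let $\pi: S \to \PP^2$ be the minimal resolution of the double cover $w^2=f_1f_2$. It is a K3 surface, and the covering involution $\iota$ acts by $-1$ on its holomorphic $2$-forms. The reduced curve $B:=\pi^{-1}(C)$ has simple normal crossings. It consists of two disjoint ramification curves, which $\iota$ fixes pointwise, and of disjoint smooth rational curves $E_1,\dots,E_\nu$ over the $\nu=d_1d_2 \leq 8$ nodes of $C$. Over a node, $\pi$ has the form $(x,y) \mapsto (x,xy^2)$ in suitable charts, and over a smooth point of $C$ it has the form $(x,y) \mapsto (x,y^2)$. Hence
\begin{equation}\label{eq:logetale}
\pi^*\Omega^1_{\PP^2}(\log C) \cong \Omega^1_S(\log B).
\end{equation}

\begin{prop}\label{prop:K3}
The curves $C_1,C_2$ can be chosen so that $S$ has a holomorphic $2$-form $\sigma$ for which $t:=[\re\sigma]$ is an integral class with $t^2=2j$.
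\end{prop}
\begin{proof}
Let $\mathscr{U}$ be the irreducible variety of pairs $(C_1,C_2)$ of smooth transversal curves of degrees $d_1,d_2$. Its dimension is $19$ for $k=1$ and $22$ for $k=2$, so in both cases $\dim\mathscr{U}=27-\nu$.

Let $T \subseteq H^2(S,\ZZ)$ be the orthogonal complement of $\pi^*H,E_1,\dots,E_\nu$. It is an even lattice of signature $(2,19-\nu)$, whose isometry class is constant over $\mathscr{U}$. Since $H^2(S,\ZZ)$ is unimodular, the discriminant group of $T$ is generated by $\nu+1$ elements. By \cite[Corollary 1.13.5]{Nik}, an even indefinite lattice splits off a hyperbolic plane if its rank exceeds the minimal number of generators of its discriminant group by at least three. This applies because $21-\nu \geq \nu+4$. In particular $T$ contains a vector $t$ with $t^2=2j$.

Consider the period domain
\[
\mathscr{D}=\{[z] \in \PP(T_\CC) : z^2=0,\ z\cdot\bar z>0\},
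\]
where $[z]$ denotes the line spanned by $z$. It has dimension $19-\nu$ and two components, which are exchanged by complex conjugation. The quotient $\mathscr{D}/\mathrm{O}(T)$ is quasi-projective and the period map $\mathscr{U} \to \mathscr{D}/\mathrm{O}(T)$ is algebraic, by the theorems of Baily--Borel and Borel (see \cite[Chapter 6]{Huy}; one passes to a torsion-free subgroup of finite index and a finite \'etale cover of the parameter space).

\begin{claim}\label{claim:dominant}
The image of the period map contains a non-empty Zariski open subset of $\mathscr{D}/\mathrm{O}(T)$.
\end{claim}

Indeed, there are countably many embeddings of $T$ into the K3 lattice. By the Torelli theorem \cite[Chapter 7]{Huy}, only countably many surfaces $S$ occur in a fiber of the period map. Each of them has countably many line bundles, and $\pi$ is the morphism given by the complete linear system $|\pi^*H|$. So each fiber is a countable union of $\mathrm{PGL}_3$-orbits and has dimension at most $8$. The image is then constructible of dimension at least $19-\nu$, which proves the claim.

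Now let $Z=\{y \in T_\CC : y\cdot t=0,\ y^2=t^2\}$, a smooth affine quadric defined over $\RR$. The map $y \mapsto [t+iy]$ identifies $Z$ with the open subset $\{z \cdot t \neq 0\}$ of the projective quadric $\{z^2=0\}$. The real locus $Z(\RR)$ is non-empty because $t^\perp$ has signature $(1,19-\nu)$. It maps into $\mathscr{D}$, and it meets both components since it is stable under $y \mapsto -y$. A non-zero germ of a holomorphic function at a point of $Z(\RR)$ cannot vanish on $Z(\RR)$. By Claim \ref{claim:dominant}, some point $[t+iy]$ with $y$ real is therefore, up to an isometry of $T$, the period of a member of $\mathscr{U}$. For this member we let $\sigma$ be the holomorphic $2$-form corresponding to $t+iy$.
\end{proof}

From now on $C$, $S$, $\sigma$ and $t$ are as in Proposition \ref{prop:K3}. We use the same letters for $\rho$, $\omega_P$ and their pull-backs to $S$. As $\re\sigma$ is of type $(2,0)+(0,2)$, we have
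\begin{equation}\label{eq:anti}
(\re\sigma)(v,Jv)=0 \quad \text{for all tangent vectors } v.
\end{equation}

\subsection{Cutting off near the branch curve}
Let $L$ be a smooth Hermitian line bundle on $S$ with $c_1(L)=t$. We call $\frac12(\alpha-\iota^*\alpha)$ the \emph{odd part} of a form $\alpha$ on $S$. The next lemma makes $L$ trivial near $B$ at an arbitrarily small cost.

\begin{lem}\label{lem:cutoff}
For every $\delta>0$ there are a number $N>0$ and a unitary connection $\nabla_L$ on $L$ with the following properties.
\begin{enumerate}
\item Over $\{\rho>N+1\} \subseteq S$ the pair $(L,\nabla_L)$ is trivial.
\item The odd part $\tau$ of the curvature of $\nabla_L$ satisfies $|\tau(v,Jv)|<\delta\,\omega_P(v,Jv)$ for all non-zero tangent vectors $v$ of $S-B$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:anti} the class $t$ has degree zero on each component of $B$, so $L$ is trivial on a neighbourhood of $B$. Choose a unitary connection $\nabla_0$ that is trivial near $B$, and let $\tau_0$ be the odd part of its curvature. Since $\iota^*t=-t$, the form $\tau_0$ represents $t$. Hence
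\[
\re\sigma-\tau_0=d\gamma
\]
for a smooth real $1$-form $\gamma$ on $S$, which we may take to be odd.

An odd form pulls back to zero on the two ramification curves. The pull-back of $\gamma$ to $E_l$ is closed, hence equal to $dg_l$ for an odd function $g_l$ on $E_l \cong \PP^1$. Extend $g_l$ to an odd function on $S$ supported near $E_l$, and subtract $\sum dg_l$ from $\gamma$. Then $\gamma$ pulls back to zero on every component of $B$.

\begin{claim}\label{claim:decay}
The norm of $\gamma$ with respect to $\omega_P$ tends to zero along $B$.
\end{claim}

To see this, take holomorphic coordinates $(s_1,s_2)$ at a point of $B$ such that $B=\{s=0\}$, where $s=s_1$ or $s=s_1s_2$. Write $\gamma=\re(h_1\,ds_1+h_2\,ds_2)$ with $h_1,h_2$ smooth. In both cases $h_2$ vanishes on $\{s_1=0\}$, and in the second case $h_1$ vanishes on $\{s_2=0\}$. So the coefficients of $\gamma$ in the frame $(ds_1/s_1,ds_2)$, respectively $(ds_1/s_1,ds_2/s_2)$, are $O(|s|)$. By \eqref{eq:poincare} and \eqref{eq:logetale}, the members of this frame have norm $O(u_1+u_2)=O(|\log|s||)$. Thus $\gamma$ has norm $O(|s|\,|\log|s||)$, and the claim follows because $B$ is compact.

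Fix a smooth function $\chi_0: \RR \to [0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Take $N$ so large that $\nabla_0$ is trivial over $\{\rho \geq N\}$, and put
\[
\chi:=\chi_0(\rho-N), \qquad \nabla_L:=\nabla_0-2\pi i\,\chi\gamma .
\]
Then (1) holds and $\tau=\tau_0+d(\chi\gamma)$. On $\{\rho \leq N\}$ this is $\re\sigma$, and on $\{\rho \geq N\}$ it is $\chi\re\sigma+d\chi\wedge\gamma$. By \eqref{eq:anti},
\[
\tau(v,Jv)=(d\chi\wedge\gamma)(v,Jv)
\]
everywhere. The form $d\chi$ is supported in $\{\rho \geq N\}$, and its norm with respect to $\omega_P$ is bounded independently of $N$. By Claim \ref{claim:decay}, (2) holds for $N$ large.
\end{proof}

\subsection{Extension across the branch curve}

\begin{thm}\label{thm:connection}
Let $\Delta \geq 5$ be congruent to $0$ or $1$ modulo $4$, and let $\delta>0$. There exist a Hermitian bundle $V$ of rank two and discriminant $\Delta$ on $\PP^2$, a unitary connection on $V$, and a K\"ahler form $\beta$ in the class $(\frac32+\delta)H$, such that \eqref{eq:dominate} holds.
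\end{thm}
\begin{proof}
Let $N$, $\nabla_L$ and $\tau$ be given by Lemma \ref{lem:cutoff}. Put $M=e^{N+2}$ and
\[
\psi_i:=m(\log|f_i|+M)-M, \qquad \kappa_i:=d_i\omega+dd^c\psi_i \qquad (i=1,2).
\]
By Lemma \ref{lem:truncate}, $\kappa_i$ is a smooth semipositive form in the class $d_iH$. On $\{\rho<N+2\}$ we have $u_i<M$, so that $\psi_i=\log|f_i|$ and $\kappa_i=0$ there. We cover $\PP^2$ by the open sets
\[
Y_1=\{\rho<N+2\}, \qquad Y_2=\{\rho>N+1\} \supseteq C,
\]
and define a Hermitian bundle with connection on each.

\begin{enumerate}
\item Over $Y_1$ the map $\pi$ is an unramified double cover. We take the direct image $\pi_*(L,\nabla_L)$, whose fiber at a point is the orthogonal sum of the fibers of $L$ at its two preimages. If we number the sheets locally and identify the base with the first one, the curvature is diagonal and
\[
R^\circ=\operatorname{diag}(\tau,-\tau).
\]
\item Over $Y_2$ we take $\OO\oplus\OO(k)$ with its Chern connection. Here $\OO$ has the constant metric, and the norm on $\OO(k)$ is the Fubini--Study norm multiplied by $e^{-(\psi_1-\psi_2)/2}$. Since $d_1-d_2=2k$, the curvature of $\OO(k)$ is $\frac12(\kappa_1-\kappa_2)$, and
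\[
R^\circ=\tfrac14\operatorname{diag}(\kappa_2-\kappa_1,\kappa_1-\kappa_2).
\]
\end{enumerate}

These two bundles with connection are isomorphic over $Y_1 \cap Y_2$. Indeed, $(L,\nabla_L)$ is trivial over the preimage of this set, so the sections of $\pi_*L$ are functions on the double cover. They split orthogonally into even and odd functions. The tautological square root $w$ of $f_1f_2$ gives an odd, nowhere vanishing holomorphic section $w/f_2$ of $\pi^*\OO(k)$ over this preimage. Its norm is
\[
\bigl(|f_1|/|f_2|\bigr)^{1/2}\,e^{-(\psi_1-\psi_2)/2}=1,
\]
so it is parallel. Therefore
\[
g_{\mathrm{even}}+g_{\mathrm{odd}} \longmapsto \sqrt2\,\bigl(g_{\mathrm{even}},\ g_{\mathrm{odd}}\,w/f_2\bigr)
\]
is a parallel isometry $\pi_*L \to \OO\oplus\OO(k)$. Let $V$ be the Hermitian bundle with connection obtained by gluing.

If the curvature is $\operatorname{diag}(R_1,R_2)$, the Chern--Weil form of $c_1^2-4c_2$ is $(R_1-R_2)^2$. Both expressions for $R^\circ$ vanish on $Y_1 \cap Y_2$, and $\tau$ represents $t$. Since $\pi$ has degree two, we get from \eqref{eq:kj}
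\[
c_1(V)^2-4c_2(V)=\frac12\int_S 4\tau^2+\frac14\int_{\PP^2}(\kappa_1-\kappa_2)^2=2t^2+k^2=\Delta .
\]

It remains to choose $\beta$. By Lemma \ref{lem:truncate} and \eqref{eq:poincare}, the form
\[
\beta_0:=\omega+dd^c\,m\bigl(\tfrac{1}{12}(N+1-\rho)\bigr)
\]
is a K\"ahler form on $\PP^2$ in the class $H$, equal to $\omega_P$ on $\{\rho \leq N+1\}$. Put
\[
\beta:=\delta\beta_0+\tfrac14(\kappa_1+\kappa_2).
\]
This is a K\"ahler form in the class $(\delta+\frac64)H$. On $\{\rho \leq N+1\}$ the inequality \eqref{eq:dominate} is Lemma \ref{lem:cutoff} (2). On $Y_2$ it holds because $\kappa_1,\kappa_2$ are semipositive and $\beta_0$ is positive.
\end{proof}

\section{Jumping lines and conics}\label{sec:jumping}

In this section $\Delta$ is arbitrary. After twisting by a line bundle we may assume that
\[
c_1(V)=r \in \{1,2\}, \qquad c_2(V)=n \in \ZZ, \qquad \Delta=r^2-4n.
\]
For both values of $r$ we have $r^2=3r-2$. Write $\eta=c_1(\OO_{\PP(V)}(1))=\xi+\frac r2H$.

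\begin{defn}
Let $A \in H_2(\PP(V),\ZZ)$ be the class with $H\cdot A=r$ and $\eta\cdot A=-1$. It is primitive, and
\begin{equation}\label{eq:area}
(a\xi+bH)\cdot A=\tfrac r2\,(2b-3a).
\end{equation}
In particular $c_1(\PP(V))\cdot A=0$. We denote by $\GW_r(n)$ the Gromov--Witten invariant of $A$ for the standard forms, as in \S\ref{sec:GW}.
\end{defn}

A section over a line or a smooth conic lies in the class $A$ when it comes from a quotient of degree $-1$ of the restriction of $V$. This explains the title of the section.

\subsection{Polynomiality}
The following cancellation argument is modelled on the theory of finite type invariants of knots.

\begin{prop}\label{prop:poly}
The function $\GW_r: \ZZ \to \ZZ$ is a polynomial of degree at most $3r-1$.
\end{prop}
\begin{proof}
Choose $3r$ points of $\PP^2$ that do not lie on a curve of degree $r$. By compactness of the space of such curves, there are disjoint closed balls $D_1,\dots,D_{3r}$ around the points such that no curve of degree $r$ meets all of them. Let $D_i'$ be a smaller closed ball in the interior of $D_i$.

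Fix $n$, and let $V_\emptyset$ be a Hermitian bundle with Chern classes $(r,n)$, with a unitary connection that is trivial over each $D_i$. For each $i$ fix also an $\mathrm{SU}(2)$-bundle with connection over $D_i$, trivialized together with its connection outside $D_i'$, of relative second Chern number $1$. For $I \subseteq \{1,\dots,3r\}$, let $V_I$ be obtained from $V_\emptyset$ by inserting these bundles over the balls $D_i$ with $i \in I$. Its Chern classes are $(r,n+|I|)$. Put $X^I=\PP(V_I)$, and let $J_I^0$ be the almost complex structure given by the connection. The manifolds $X^I$ and $X^{I'}$ are identified outside the preimages of the balls $D_i'$ with $i$ in the symmetric difference $I \triangle I'$.

Call a family $(J_I)_I$ of almost complex structures on the manifolds $X^I$ \emph{coherent} if, for all $I$ and $I'$, the structures $J_I$ and $J_{I'}$ agree outside the preimages of the larger balls $D_i$ with $i \in I \triangle I'$. The coherent families form a completely metrizable space $\mathscr{J}$ in the $C^\infty$-topology, and $(J_I^0) \in \mathscr{J}$.

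\begin{claim}\label{claim:generic}
There is a coherent family $(J_I)$ such that each $J_I$ is regular and tamed by a standard form, and such that each $J_I$-holomorphic sphere in the class $A$ misses $p^{-1}(D_i)$ for some $i$.
\end{claim}

The projection of a $J_I^0$-holomorphic stable map in the class $A$ is the support of a curve of degree $r$, so it misses some $D_i$. By Lemma \ref{lem:coupling} and Gromov compactness, all conditions other than regularity hold on a neighbourhood of $(J_I^0)$ in $\mathscr{J}$.

For regularity, we check that the projection $(J_{I'})_{I'} \mapsto J_I$ from $\mathscr{J}$ to the space of almost complex structures on $X^I$ is open. A structure close to $J_I$ has the form $e^{Y}J_Ie^{-Y}$ for a small endomorphism $Y$ of the tangent bundle. Choose smooth functions $\chi_i$ on $\PP^2$ that vanish near $D_i'$ and are equal to $1$ outside $D_i$. Then
\[
Y_{I'}:=\Bigl(\prod_{i \in I\triangle I'}\chi_i\Bigr)\,Y
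\]
extends by zero to $X^{I'}$, and $(e^{Y_{I'}}J_{I'}e^{-Y_{I'}})_{I'}$ is a nearby coherent family with the prescribed $I$-th member. The preimage of a residual set under a continuous open map is residual. As there are finitely many subsets $I$, the claim follows from the Baire category theorem.

Take such a family. The sum
\begin{equation}\label{eq:difference}
\sum_{I}(-1)^{|I|}\,\GW_r(n+|I|)
\end{equation}
is a signed count of the pairs $(I,u)$, where $u$ is a $J_I$-holomorphic sphere in the class $A$. Given such a pair, let $i$ be the least index for which $u$ misses $p^{-1}(D_i)$. By coherence $u$ is also a holomorphic sphere in $X^{I\triangle\{i\}}$, with the same sign and the same projection to $\PP^2$. Its class is again $A$, because the degree of $u^*\OO_{\PP(V)}(1)$ is unchanged. Thus $(I,u) \mapsto (I\triangle\{i\},u)$ is an involution that reverses the contribution to \eqref{eq:difference}, and the sum is zero. So the finite difference of order $3r$ of $\GW_r$ vanishes identically.
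\end{proof}

\subsection{Evaluation}

\begin{thm}\label{thm:GW}
For $r \in \{1,2\}$ and all $n \in \ZZ$,
\[
\GW_r(n)=\binom{n}{3r-1}=\frac{n(n-1)\cdots(n-3r+2)}{(3r-1)!}.
\]
\end{thm}
\begin{proof}
By Proposition \ref{prop:poly} it suffices to treat the $3r$ values $n=0,\dots,3r-1$. Let $Q \cong \PP^1$ be a smooth plane curve of degree $r$, and let $F$ be the line bundle of degree $n \geq 0$ on $Q$. Choose a surjection $\OO_{\PP^2}^{\oplus2} \to F$. Its kernel is locally free. The dual $W$ of the kernel has Chern classes $(r,n)$ and fits in an exact sequence
\begin{equation}\label{eq:W}
0 \to \OO_{\PP^2}^{\oplus 2} \to W \to G \to 0,
\end{equation}
where $G=F^{-1}\otimes\OO(r)|_Q$ is a line bundle of degree $r^2-n=3r-2-n$ on $Q$.

If $0 \leq n \leq 3r-2$, then $G$ is globally generated. So is $W$, because $H^1(\PP^2,\OO)=0$. Hence $\eta$ is nef on $\PP(W)$, there is no stable map in the class $A$, and $\GW_r(n)=0$.

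Let $n=3r-1$. The two sections in \eqref{eq:W} give two sections of $\OO_{\PP(W)}(1)$, whose common zero scheme is $\Gamma=\PP(G) \cong Q$. We have $H\cdot\Gamma=r$ and $\eta\cdot\Gamma=\deg G=-1$, so $[\Gamma]=A$. Since $\Gamma$ is smooth of codimension two, its normal bundle is $G^{\oplus 2}=\OO_{\PP^1}(-1)^{\oplus2}$. Every other irreducible curve has non-negative intersection with $\eta$. A stable map in the class $A$ therefore has a component covering $\Gamma$, and comparing degrees with respect to an ample class shows that it is just $\Gamma$. This sphere is regular, and it counts positively because the complex structure is integrable. So $\GW_r(3r-1)=1$.
\end{proof}

\section{Proof of Main Theorem}

\subsection{Existence}

\begin{thm}\label{thm:existence}
Let $a>0$. Suppose that $\Delta \geq 5$ and $2b>3a$, or that $\Delta \in \{0,1,4\}$ and $2b>\sqrt\Delta\,a$. Then $a\xi+bH$ is the class of a standard form on $X_\Delta$ for which the fibers of $p$ are symplectic.
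\end{thm}
\begin{proof}
In the first case apply Theorem \ref{thm:connection} with $\delta=b/a-3/2$. By Lemma \ref{lem:coupling} the form $a(\Omega_\nabla+p^*\beta)$ has the required properties. In the second case take $V=\OO\oplus\OO(k)$ with $k=\sqrt\Delta$. The class $\xi+\frac k2H=c_1(\OO_{\PP(V)}(1))$ is nef and ample on the fibers, so $a\xi+bH$ is a K\"ahler class when $2b>ka$.
\end{proof}

\subsection{Obstruction}

\begin{thm}\label{thm:obstruction}
Let $a\xi+bH \in \mathscr{C}_\Delta$. Then $a>0$, and
\begin{enumerate}
\item $2b>3a$ if $\Delta \notin \{4,1,0,-3,-4,-8,-12\}$;
\item $2b>\sqrt\Delta\,a$ if $\Delta \in \{0,1,4\}$.
\end{enumerate}
\end{thm}
\begin{proof}
For any $J_\nabla$ the stable maps in the class of a fiber are the fibers themselves. They are regular and exactly one passes through each point. So this class has a non-zero invariant, and its area $a$ is positive.

For (1), write $\Delta=r^2-4n$ as in \S\ref{sec:jumping}. The seven excluded values are those with $0 \leq n \leq 3r-2$. For all others $\GW_r(n) \neq 0$ by Theorem \ref{thm:GW}, so the area \eqref{eq:area} of $A$ is positive.

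For (2), take $V=\OO\oplus\OO(k)$ with $k \in \{0,1,2\}$, and let $\ell$ be the class with $H\cdot\ell=1$ and $\xi\cdot\ell=-k/2$. Its area is $b-ka/2$, so it suffices to find a non-zero invariant of $\ell$. The nef class $\xi+\frac k2H$ vanishes on $\ell$. Hence the stable maps in this class are the lines in the planes $\PP^2\times\{\mathrm{pt}\}$ if $k=0$, and the lines in the section with normal bundle $\OO(-k)$ if $k>0$.
\begin{itemize}
\item For $k=0$ these lines are regular, and exactly one passes through a general point and meets a general fiber.
\item For $k=1$ they are regular, and exactly one meets two general fibers.
\item For $k=2$ they are parametrized by the dual plane. The obstruction bundle has fiber $H^1(\PP^1,\OO(-2))$, and by Serre duality it is the line bundle of degree $-1$ on the dual plane. The lines that meet a given fiber form a pencil, so the corresponding invariant is $-1$ (see \cite[\S7.2]{MS}). \qedhere
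\end{itemize}
\end{proof}

Together, Theorems \ref{thm:existence} and \ref{thm:obstruction} prove the Main Theorem. We end with the two applications stated in the introduction.

Fix a Hermitian metric on $V$, and hence round forms of area one on the fibers of $p$. Following \cite{Pol}, the \emph{weak coupling constant} of $X_\Delta \to (\PP^2,\omega)$ is the supremum of the numbers $\epsilon$ for which there is a smooth path $(\Omega_s)_{0 \leq s \leq \epsilon}$ of closed forms with the following properties: $\Omega_0=p^*\omega$, the class of $\Omega_s$ is $s\xi+H$, its restriction to each fiber is $s$ times the round form, and $\Omega_s$ is symplectic for $s>0$.

\begin{cor}\label{cor:coupling}
For every $\Delta \geq 5$ the weak coupling constant of $X_\Delta$ is $2/3$.
\end{cor}
\begin{proof}
Along such a path, $\Omega_s=p^*\omega+s\Omega_s'$ with $\Omega_s'$ bounded and equal to the round form on the fibers. So $\Omega_s$ tames a fixed $J_\nabla$ for small $s>0$, and all $\Omega_s$ with $s>0$ are standard. Theorem \ref{thm:obstruction} gives $\epsilon<2/3$.

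Conversely, let $b>3/2$, and take $\nabla$ and $\beta$ from Theorem \ref{thm:connection} with $[\beta]=bH$. Any two Hermitian metrics on $V$ differ by a bundle automorphism, so we may assume that $\nabla$ is unitary for the given one. By Lemma \ref{lem:coupling}, the path
\[
\Omega_s=s(\Omega_\nabla+p^*\beta)+(1-sb)\,p^*\omega, \qquad 0 \leq s \leq 1/b,
\]
has the required properties.
\end{proof}

\begin{cor}\label{cor:monotone}
The class $c_1(X_\Delta)$ contains a standard symplectic form if and only if $\Delta \in \{4,1,0,-3,-4,-8,-12\}$. In each of these cases $X_\Delta$ underlies a Fano threefold.
\end{cor}
\begin{proof}
Since $c_1(X_\Delta)=2\xi+3H$, the condition is necessary by Theorem \ref{thm:obstruction} (1). For the seven listed values, the bundle $W$ in \eqref{eq:W} is globally generated, so $c_1(\PP(W))=2\eta+(3-r)H$ is ample.
\end{proof}

These are the seven topological types in the classification of rank two Fano bundles on $\PP^2$ by Szurek and Wi\'sniewski \cite{SW}.

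\end{document}
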